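\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\permAs}{\mathrm{permAs}}
\newcommand{\qAs}{q\textrm{-}\mathrm{permAs}}
\newcommand{\ul}[1]{\underline{#1}}

\title{Permutads, words and the permutohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Loday and Ronco that the chains of
the permutohedra form the minimal model of the associative permutad. Once
surjections are written as words, one triangular change of basis computes
both the permutad and the homology of its model. The argument works over any
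commutative ring, for the relation $x(yz)=q\,(xy)z$ with arbitrary $q$. The
link with the polytope is one identity in an exterior algebra. The
equivalence between permutads and shuffle algebras is proved on the way.
\end{abstract}

\section*{Introduction}

Permutads are the analogues of nonsymmetric operads in which compositions are
indexed by surjections instead of planar trees. They were introduced by
J.-L.~Loday and M.~Ronco in \cite{LR}, and identified there with the shuffle
algebras of \cite{Ronco}. The main theorem of \cite{LR} (Theorem~5.3 and
Proposition~5.4, with Corollary~4.7) concerns the permutad $\permAs$ generated
by one associative binary operation. It says that $\permAs$ has rank one in
each arity, and that the cellular chains of the permutohedra form a quasi-free
differential graded permutad which resolves it.

The proof in \cite{LR} first computes $\permAs$, from a connectivity property
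of the weak Bruhat order obtained by a double induction. It then uses the
cellular boundary formula and the contractibility of the permutohedron.
M.~Markl \cite{Markl} observed that adjacent transpositions suffice to compute
$\permAs$. He also identified the model with a dual bar construction, relying
on \cite{LR} for its acyclicity. R.~Kaufmann and B.~Ward \cite[\S 2]{KW} gave
an algebraic proof that the permutohedron is acyclic, by induction and a
spectral sequence whose first page is the chain complex of a simplex.

We replace both the computation of $\permAs$ and the acyclicity argument by a
single change of basis, Lemma~\ref{split}. It shows that the model in a given
arity is the direct sum of the model in the preceding arity and the cone of an
isomorphism. No topology, spectral sequence or Koszul duality is involved. The
polytope is needed only to recognize the complex afterwards, and we do this
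directly, signs included. At no extra cost we obtain a minimal model of the
parametrized permutad $\qAs$ for every $q$, invertible or not.

Several ingredients are borrowed. Indexing shuffle algebras by ordered sets,
as in Section~\ref{s:words}, is the point of view of V.~Dotsenko and
A.~Khoroshkin \cite[\S 2]{DK}. For $q=1$ our differential is Milgram's
boundary formula \cite{Milgram}, see also \cite[\S 5]{PT}. Merging a singleton
with a neighbouring block is a familiar pairing in discrete Morse theory, used
for the cyclopermutohedron in \cite[\S 4.1]{NPZ}, and cancelling such pairs is
the basic step of algebraic Morse theory \cite{Skoldberg}. No result of these
papers, or of \cite{LR}, is assumed below.

\medskip
\noindent\textsc{Contents}

1. Permutads and words

2. The minimal model of the associative permutad

3. Appendix 1: Orientation of the permutohedron

4. Appendix 2: Admissible moves in the weak Bruhat order

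\medskip
\noindent\textbf{Notation.} The ground ring $\KK$ is commutative. We put
$\ul n=\{1,\dots,n\}$. The letters $A,B,C,I,S$ stand for finite sets of
positive integers, and $|I|$ is the cardinality of $I$. The length
$\ell(\sigma)$ of $\sigma\in\Sy_n$ is its number of inversions.

\section{Permutads and words}\label{s:words}

We rewrite the definition of a permutad so that substitution becomes
concatenation.

\subsection{The monad of surjections}

Let $M=\{M_n\}_{n\ge1}$ be an arity-graded module, and let $M(I)$ be a copy of
$M_{|I|+1}$. All our maps are understood to commute with relabelling by
increasing bijections $I\to I'$, so they are determined by the case $I=\ul n$.

A surjection $I\to\ul k$ is the same as the list $S_1,\dots,S_k$ of its
fibres. So the monad of \cite[\S 1]{LR} is given by $\PPP(M)(\emptyset)=\KK$
and
\[
\PPP(M)(I)=\bigoplus_{I=S_1\sqcup\dots\sqcup S_k,\ S_j\ne\emptyset}
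M(S_1)\otimes\dots\otimes M(S_k).
\]
We call $a_1\otimes\dots\otimes a_k$ a \emph{word}, and $S_j$ the
\emph{support} of the letter $a_j$. Substitution of surjections replaces each
fibre by a list of sets which partition it. Hence the product
$\PPP\PPP\to\PPP$ concatenates a word of words, and the unit is the inclusion
of the one-letter words. The monad axioms are clear in this form.

A \emph{permutad} is an algebra $\PP$ over $\PPP$ with $\PP_1=\KK$. Its
structure map $\Gamma:\PPP(\PP)\to\PP$ is thus subject to
\begin{equation}\label{axioms}
\Gamma(a)=a,\qquad
\Gamma(w_1\otimes\dots\otimes w_r)
=\Gamma\big(\Gamma(w_1)\otimes\dots\otimes\Gamma(w_r)\big),
\end{equation}
for letters $a$ and nonempty words $w_i$ with disjoint supports. As for any
monad, $\PPP(M)$ is the free permutad on $M$, where $M_1=0$.

\subsection{Partial operations}

A \emph{shuffle algebra} structure on $\PP$ is a family of products
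\[
\PP(A)\otimes\PP(B)\to\PP(A\sqcup B),\qquad a\otimes b\mapsto ab,
\]
for disjoint nonempty $A,B$, such that $(ab)c=a(bc)$. The component
$\PP(\emptyset)=\KK$ supplies the unit. In \cite{LR} the product $ab$ is
written $b\circ_t a$, where $t$ is the surjection with fibres $A,B$, or else
is indexed by the shuffle which lists $A$ and then $B$. The relations
$(\diamondsuit)$ and $(\ddag)$ of that paper are associativity in these two
notations.

\begin{thm}[{\cite[Theorem 2.4 and Proposition 3.5]{LR}}]\label{partial}
The formula $ab=\Gamma(a\otimes b)$ gives a bijection between the permutad
structures and the shuffle algebra structures on $\PP$.
\end{thm}

\begin{proof}
By \eqref{axioms}, both $(ab)c$ and $a(bc)$ equal
$\Gamma(a\otimes b\otimes c)$. Also $\Gamma(w\otimes a)=\Gamma(w)a$, so the
products determine $\Gamma$. Conversely, given associative products, put
$ab=0$ when the supports meet. Then $\bigoplus_{I\ne\emptyset}\PP(I)$ is an
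ordinary associative algebra, since $(ab)c$ and $a(bc)$ both vanish unless the
three supports are pairwise disjoint. Set
$\Gamma(a_1\otimes\dots\otimes a_k)=a_1\cdots a_k$. Then \eqref{axioms} is the
general associative law in this algebra.
\end{proof}

In particular, an ideal is an arity-graded submodule stable under left and
right products. A \emph{dg permutad} is a graded permutad with a differential
such that $d(ab)=(da)b+(-1)^{\deg a}a\,db$. A \emph{minimal model} of $\PP$ is
a quasi-isomorphism to $\PP$ from a dg permutad which is free as a graded
permutad and has decomposable differential.

\section{The minimal model of the associative permutad}

We fix $q\in\KK$, write down the model, and compute its homology by removing
one element of $I$ at a time.

\subsection{The dg permutad $\QQ$}\label{model}

Let $\QQ$ be the free graded permutad with one generator $m_n$ of arity $n$
and degree $n-2$ for each $n\ge2$. Write $[S]$ for the generator with support
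$S$; its degree is $|S|-1$. The words $[S_1]\cdots[S_k]$ whose supports
partition $I$ form a basis of $\QQ(I)$. For disjoint $A$ and $B$ put
\[
\langle A,B\rangle=\prod_{a\in A,\ b\in B}\chi(a,b),\qquad
\chi(a,b)=\begin{cases}q&\text{if }a<b,\\-1&\text{if }a>b.\end{cases}
\]
Let $d$ be the derivation of degree $-1$ defined by
\begin{equation}\label{diff}
d[S]=\sum_{S=A\sqcup B,\ A,B\ne\emptyset}
(-1)^{|A|}\langle A,B\rangle\,[A][B].
\end{equation}
In $d^2[S]$ the word $[A][B][C]$ arises once from $[A\sqcup B][C]$ and once
from $[A][B\sqcup C]$. The two coefficients are
$\langle A,B\rangle\langle A,C\rangle\langle B,C\rangle$ times $(-1)^{|B|}$
and $(-1)^{|B|-1}$ respectively. So the derivation $d^2$ vanishes, and $\QQ$
is a dg permutad.

\subsection{The parametrized associative permutad}\label{Hzero}

By definition $\qAs$ is generated by one binary operation $\mu=[1]$, with the
relation $[2][1]=q\,[1][2]$. The case $q=1$ is $\permAs$.

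The degree $0$ part of $\QQ$ is the free permutad on $\mu$. Its boundaries are
spanned by the elements
\begin{equation}\label{swap}
d\big(u\,[\{a,b\}]\,v\big)=u\big([b][a]-q\,[a][b]\big)v,\qquad a<b,
\end{equation}
where $u,v$ are words of degree $0$, possibly empty. This span is the ideal
generated by the relation. Hence $H_0(\QQ)=\qAs$, and we have a morphism of dg
permutads $\QQ\to\qAs$ which vanishes in positive degrees.

\begin{lemma}\label{split}
Let $x=\min I$, and let $W\subset\QQ(I)$ be spanned by the words in which $x$
is not alone in its letter. Then $d$ is injective on $W$, and
\[
\QQ(I)=[x]\,\QQ(I\setminus\{x\})\ \oplus\ W\ \oplus\ dW.
\]
\end{lemma}

\begin{proof}
The basis words of $W$ are the $u\,[S\sqcup\{x\}]\,v$ with $S\neq\emptyset$.
Only two terms of the differential of such a word isolate $x$, and
\eqref{diff} gives
\[
(-1)^{\deg u}\,d\big(u\,[S\sqcup\{x\}]\,v\big)\equiv
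u\,[S][x]\,v-q^{|S|}\,u\,[x][S]\,v \pmod W .
\]
The module $\QQ(I)/W$ has as a basis the words containing the letter $[x]$.
Each of them either begins with $[x]$, or equals $u[S][x]v$ for exactly one
triple $(u,S,v)$. In $u[x][S]v$ the letter $[x]$ stands one place further to
the left. So, if we order this basis by the position of $[x]$, replacing each
$u[S][x]v$ by $d(u[S\sqcup\{x\}]v)$ is a triangular change of basis with
diagonal entries $\pm1$. Both claims follow.
\end{proof}

\begin{thm}\label{main}
Let $\KK$ be any commutative ring and let $q\in\KK$.
\begin{enumerate}
\item[(a)] The morphism $\QQ\to\qAs$ is a minimal model.
\item[(b)] For $n\geq 1$ the module $(\qAs)_{n+1}$ is free of rank one on
$[1][2]\cdots[n]$, and
$\Gamma(\sigma;\mu,\dots,\mu)=q^{\ell(\sigma)}[1][2]\cdots[n]$ for every
$\sigma\in\Sy_n$.
\item[(c)] For $q=1$ and $n\ge1$, the complex $\QQ_{n+1}$ is the cellular
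chain complex of the permutohedron $\mathtt P^{n-1}$, with $m_{n+1}$ as the
top cell.
\end{enumerate}
Thus the chains of the permutohedra, composed by substitution of surjections,
form a dg permutad which is the minimal model of $\permAs$.
\end{thm}

\begin{proof}
In Lemma~\ref{split}, the summand $W\oplus dW$ is a subcomplex, contracted by
the inverse of $d:W\to dW$. The other summand is a subcomplex isomorphic to
$\QQ(I\setminus\{x\})$, because $[x]$ is a cycle of degree $0$. By induction
from $\QQ(\emptyset)=\KK$,
\[
\QQ(\ul n)=\KK\,[1][2]\cdots[n]\ \oplus\ (\text{a contractible complex}).
\]
Since $H_0(\QQ)=\qAs$ and \eqref{diff} is decomposable, this proves (a) and
the first part of (b). The composite $\Gamma(\sigma;\mu,\dots,\mu)$ is the
word $[\sigma^{-1}(1)]\cdots[\sigma^{-1}(n)]$. When we sort it using
\eqref{swap}, each exchange removes one inversion and contributes a factor
$q$. This completes (b). Part (c) is Proposition~\ref{cells} below.
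\end{proof}

\section{Appendix 1: Orientation of the permutohedron}

Here $q=1$. We recall the classical description of the faces, and check that
\eqref{diff} is their oriented boundary.

\subsection{Faces}\label{faces}

Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. The permutohedron
$\mathtt P^{n-1}$ is the convex hull of the points
$y=(\sigma(1),\dots,\sigma(n))$, $\sigma\in\Sy_n$. To a linear form
$\sum c_iy_i$ attach the word $w=[S_1]\cdots[S_k]$ which lists the level sets
of $i\mapsto c_i$ by increasing value. If $c_a<c_b$ and $y_a>y_b$, exchanging
$y_a$ and $y_b$ increases the form. So the form is maximal exactly at those
points which carry the $|S_1|$ smallest values on $S_1$, the next $|S_2|$
values on $S_2$, and so on. Let $F_w$ be their convex hull. The $F_w$ are all
the nonempty faces.

We have $y_a<y_b$ throughout $F_w$ if and only if $a$ lies in an earlier
letter of $w$ than $b$. Hence $F_w$ determines $w$, and $F_{w'}\subset F_w$ if
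and only if $w'$ is obtained by splitting letters of $w$. The sums
$\sum_{i\in S_j}y_i$ are constant on $F_w$, and $F_w$ is stable under
exchanges of coordinates within each $S_j$. So its direction space is spanned
by the $e_b-e_a$ with $a,b$ in a common letter, and $\dim F_w=n-k=\deg w$.

The facets of $F_w$ are therefore the $F_{w'}$ with
\[
w=u\,[S]\,v,\qquad w'=u\,[A][B]\,v,\qquad S=A\sqcup B.
\]
This facet is the part of $F_w$ where $\sum_{i\in B}y_i$ is maximal. So
$e_b-e_a$ points out of $F_w$ along $F_{w'}$, for any $a\in A$ and $b\in B$.

\begin{prop}\label{cells}
The faces can be oriented so that $w\mapsto F_w$ is an isomorphism of
complexes $\QQ(\ul n)\to C_\bullet(\mathtt P^{n-1};\KK)$.
\end{prop}

\begin{proof}
We compute in the exterior algebra of $\RR^n$. Put $f_i=-e_i$, and let $f_S$
be the product of the $f_i$, $i\in S$, in increasing order. Let $\delta$ be
the odd derivation with $\delta f_i=1$ for all $i$, and put
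\[
\omega_S=\delta f_S=\bigwedge_{i\in S,\ i>\min S}(f_i-f_{\min S}).
\]
By \ref{faces}, the product $\omega_w=\omega_{S_1}\cdots\omega_{S_k}$ orients
$F_w$; it equals $1$ for a vertex. For $s\in S$, applying $\delta$ to
$f_sf_S=0$ gives $f_S=f_s\omega_S$. Now apply $\delta$ to
$\langle A,B\rangle f_S=f_Af_B$. For $a\in A$ and $b\in B$ we get
\[
\langle A,B\rangle\,\omega_S
=\omega_Af_b\,\omega_B+(-1)^{|A|}f_a\,\omega_A\omega_B
=(-1)^{|A|}(e_b-e_a)\,\omega_A\omega_B .
\]
Multiplying by $\omega_u$ on the left and by $\omega_v$ on the right yields
\[
\omega_w=(-1)^{\deg u+|A|}\langle A,B\rangle\,(e_b-e_a)\,\omega_{w'}.
\]
As $e_b-e_a$ points outward, the incidence number of $F_{w'}$ in $F_w$ is
$(-1)^{\deg u+|A|}\langle A,B\rangle$. This is the coefficient of $w'$ in
$dw$.
\end{proof}

\section{Appendix 2: Admissible moves in the weak Bruhat order}

The connectivity property used in \cite{LR} was not needed above. It has its
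own interest, and words give a short proof of it too.

\subsection{Admissible moves}

An edge of the weak Bruhat order exchanges the values $i$ and $i+1$ in
$(\sigma(1),\dots,\sigma(n))$. It is \emph{admissible}, or of type~(1), if all
the entries standing between them are less than $i$. Pass to the word
$\sigma^{-1}(1)\cdots\sigma^{-1}(n)$. Then an edge exchanges two adjacent
letters, and it is admissible when no letter to their right has a value
between theirs. This rule makes sense for the orderings of any finite set $I$
of integers.

\begin{prop}[{\cite[Proposition 9.6]{LR}}]
Any two orderings of $I$ are connected by admissible moves.
\end{prop}

\begin{proof}
Admissibility does not depend on the letters to the left of the exchanged
pair. So, by induction on $|I|$, all words with the same first letter are
connected. If $x$ and $y$ are consecutive elements of $I$, any move
$xyv\leftrightarrow yxv$ is admissible. It joins the words beginning with $x$
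to those beginning with $y$.
\end{proof}

\end{document}
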